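\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Travelling wave limit of the branching Brownian motion\\ with decay of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a branching Brownian motion whose particles carry masses. Children inherit the mass of their parent, and each mass decays at a rate equal to the density of mass within distance $r$. This model is due to Addario-Berry and Penington \cite{AP}. For $r\le 1$, we prove that almost surely the distribution of mass, seen from its front, converges uniformly to the travelling wave of minimal speed of the non-local Fisher--KPP equation. For these interaction ranges, this answers a question of Addario-Berry, Berestycki and Penington \cite{ABP}. The proof combines comparisons along moving lines with a weighted $L^2$ contraction property of the non-local equation.
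\end{abstract}

\section{Introduction}

In the branching Brownian motion (BBM), particles follow independent Brownian motions on the line and each of them splits in two at rate $1$. Addario-Berry and Penington \cite{AP} added competition for resources to this process. No particle is ever killed, but each particle has a mass, which decreases when other particles are nearby. The mass invades the line at speed $\sqrt2$. It satisfies neither the branching property nor a comparison principle. Over bounded time intervals it is well described by a non-local Fisher--KPP equation, but over long ones it is not: the random front and the deterministic front drift apart. We show here that the random front nevertheless takes the shape of the deterministic travelling wave.

\subsection{Statement of the results}

The BBM starts with one particle at $0$, and $(\cF_t)_{t\ge0}$ is its augmented filtration. We write $X_i(t)$, $1\le i\le n(t)$, for the positions at time $t$, and $X_{i,t}(s)$ for the position at time $s$ of the ancestor of particle $i$. Fix $r>0$ (it is denoted by $\mu^{1/2}$ in \cite{ABP}). The masses $M_i(t)$, the mass measure $\nu_t$ and the local density $\zeta$ are defined by
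\begin{gather*}
M_i(t)=\exp\Big(-\int_0^t\zeta(s,X_{i,t}(s))\dd s\Big),\qquad \nu_t=\sum_{i\le n(t)}M_i(t)\delta_{X_i(t)},\\
\zeta(t,x)=\frac1{2r}\,\nu_t(\{y:0<|y-x|<r\}).
\end{gather*}
The value $r=1$ is the interaction range used in \cite{AP}. At level $\alpha\in(0,1)$, the front is located by
\[
d(t,\alpha)=\inf\{x>0:\zeta(t,x)<\alpha\},\qquad D(t,\alpha)=\sup\{x:\zeta(t,x)>\alpha\}.
\]
With $\phi=\frac1{2r}\mathbf 1_{(-r,r)}$, the associated non-local Fisher--KPP equation is
\begin{equation}\label{kpp}
\partial_tU=\tfrac12\partial_x^2U+U(1-\phi*U).
\end{equation}
Fang and Zhao \cite{FZ} proved that \eqref{kpp} has a solution $w(x-\sqrt2t)$ with $w$ nonincreasing, $w(-\infty)=1$ and $w(+\infty)=0$ if and only if the equation $\theta^2/2+\sqrt2\theta=\int\phi(s)\e^{\theta s}\dd s$ has a positive root. For $r\le1$ there is such a root, as one sees by comparing both sides at $\theta=0$ and at $\theta=1$. We fix such a wave $w$, translated so that $\phi*w(0)=1/2$. Our main result is the following.

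\begin{thm}\label{main}
Assume $r\le1$. Almost surely, for every $R>0$,
\[
\sup_{s\in[0,R]}\ \sup_I\Big|\nu_{t+s}(I)-\int_Iw\big(x-D(t,\tfrac12)-\sqrt2s\big)\dd x\Big|\underset{t\to\infty}{\longrightarrow}0,
\]
where $I$ runs over the intervals of length at most $1$ contained in $[-1,\infty)$. In particular, $\zeta(t,x)-\phi*w(x-D(t,\frac12))$ tends to $0$ uniformly in $x\ge0$.
\end{thm}

The left front is described by symmetry. We deduce that the two definitions of the front position agree asymptotically and that the front does not move back.

\begin{cor}\label{cor}
Assume $r\le1$. Almost surely, for every $\alpha\in(0,1)$,
\[
\lim_{t\to\infty}\Big|\inf_{s\ge0}d(t+s,\alpha)-D(t,\alpha)\Big|=0 .
\]
\end{cor}

The limit is identified by a deterministic result. An \emph{entire solution} will always mean a bounded nonnegative solution of \eqref{kpp} on $\R^2$. We call it a \emph{critical front} if there is a function $f:\R\to\R$ such that
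\begin{equation}\label{crit}
\inf_{t\in\R,\,x\le f(t)}U(t,x)>0\qquad\text{and}\qquad\sup_{t,x\in\R}\e^{\lambda(x-f(t))}U(t,x)<\infty\quad\text{for all }\lambda\in[1,\sqrt2).
\end{equation}

\begin{thm}\label{liouville}
Assume $r\le1$.
\begin{enumerate}
\item The only entire solution with a positive infimum is the constant $1$.
\item Every critical front is equal to $w(x-\sqrt2t-b)$ for some $b\in\R$.
\end{enumerate}
\end{thm}

\subsection{Motivations}

It is proved in \cite{AP,ABP} that, at low levels $\alpha$, the ratio $(\sqrt2t-D(t,\alpha))/t^{1/3}$ has limit superior at least $c^*=3^{4/3}\pi^{2/3}2^{-7/6}$ and limit inferior at most $c^*$. For solutions of \eqref{kpp} with localized initial data, the delay is only logarithmic, by Penington \cite{Pen} (see also Bouin, Henderson and Ryzhik \cite{BHR}). Hence the long time behavior of the particle system cannot be read off from a single solution of \eqref{kpp}.

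The results closest to ours are those of Addario-Berry, Berestycki and Penington \cite{ABP}. They established the hydrodynamic limit on bounded time windows. For small enough $r$, they showed that $\zeta\to1$ in the cones $|x|\le ct$ with $c<\sqrt2$. At low levels, they showed that $d$ reaches $D(t,\alpha)$ by time $t+O(\log t)$. They then conjectured that the quantity in Corollary \ref{cor} is bounded, and asked whether it tends to $0$ when the range is small enough for the waves to be monotone. Corollary \ref{cor} answers this question for all $r\le1$. Monotone waves exist up to a larger range, numerically close to $2.1$, and we do not treat $r>1$. We do not address the conjecture of \cite{AP} that the ratio above converges to $c^*$ either.

For the local equation, convergence to the minimal wave goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP} and Bramson \cite{Bra}, and transition fronts are studied by Hamel and Rossi \cite{HRo}. These works rely on the comparison principle, which fails for \eqref{kpp}. For the non-local equation, waves were constructed by Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR}, and the spreading speed was found by Hamel and Ryzhik \cite{HR}. Exponentially weighted norms are a classical tool for the local stability of waves, see Gallay \cite{Gal} and, for fast waves of \eqref{kpp}, Tian, Wang and Zhang \cite{TWZ}. In Theorem \ref{liouville}, the solution is not assumed to be close to a wave, nor to stay at a bounded distance from $\sqrt2t$.

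\subsection{Proof overview and organization of the paper}

The hydrodynamic limit alone does not select a wave. A small amount of mass far ahead of the front could create a second front or a faster one, and this mass is carried by few particles. We exclude it by using that the system corrects itself. Mass that travels ahead of the front loses almost nothing, so if there were too much of it, the front would later be further than it is. To exploit this without monotonicity, we compare the system, from suitable stopping times, with a BBM killed along straight lines. Pain \cite{Pain} used comparisons of this kind for the $L$-BBM. We obtain an exponential bound on the mass ahead of the front, with a polylogarithmic error on the position.

We then show that all masses are smaller than $\exp(-T^{1/9})$ at time $T$. As a result, the hydrodynamic approximation holds during a time $\log^6T$, which is long enough to erase the polylogarithmic error. All limit points of the system seen from its front are therefore critical fronts. Finally, for $r\le1$, the difference of two entire solutions is dissipated in $L^2(\e^{2\sqrt2y}\dd y)$, where $y=x-\sqrt2t$. We apply this to a critical front and its translate in time.

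Section \ref{s:tools} gathers preliminary results. The coarse estimates are proved in Section \ref{s:coarse}, Theorem \ref{main} and its corollary in Section \ref{s:conv}, and Theorem \ref{liouville} in Section \ref{s:entire}.

From now on, $r\le1$ is fixed and $T$ denotes an integer. A statement holds ``for large $t$'' (or $T$) if almost surely it holds beyond some finite random time. The letter $C$ stands for deterministic positive constants, which may vary and may depend on $r$ and on parameters fixed beforehand. We write $B$ for a Brownian motion, $P_s$ for its semigroup, and $\gamma_c=1-c^2/2$.

\section{Some useful results}\label{s:tools}

\subsection{Standard branching Brownian motion}

The many-to-one lemma and Girsanov's theorem give, for $c\in\R$ and $F\ge0$ measurable,
\begin{equation}\label{mto}
\E\sum_{i\le n(s)}F\big((X_{i,s}(u)-cu)_{u\le s}\big)=\e^{\gamma_cs}\,\E\big[\e^{-cB_s}F((B_u)_{u\le s})\big].
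\end{equation}
By the maximal inequality for the martingale $\sum_i\e^{\sqrt2X_i(s)-2s}$, we also have
\begin{equation}\label{max}
\P\big(\exists s\ge0,\ \exists i:\ X_i(s)\ge\sqrt2s+b\big)\le\e^{-\sqrt2b}.
\end{equation}
The next lemma counts the particles that stay above a line. We set $\Delta_c=64\gamma_c^{-1}\log T$.

\begin{lem}\label{growth}
There is $T_0$ such that the following holds for $T\ge T_0$, $c\in[1,\sqrt2)$ and $s\in[0,T]$. With probability at least $1-T^{-15}$, at least $\e^{\gamma_cs-\Delta_c}$ particles at time $s$ satisfy $X_{i,s}(u)\ge cu-\Delta_c$ for all $u\le s$.
\end{lem}

\begin{proof}
We apply the second moment method, and then raise the probability by letting the BBM branch for a short time first, as in \cite[Section 4.2]{Pain}. Write $\gamma=\gamma_c$ and $L=2\gamma^{-1}\log T\ge4\log T$. Let $N_s$ be the number of particles at time $s$ with $-1\le X_{i,s}(u)-cu\le L+\gamma u/2$ for all $u\le s$. By the reflection principle, $\P(\min_{[0,s]}B\ge-1,\,B_s\le1)\ge C^{-1}T^{-3/2}$. Moreover, $B$ hits the line $L+\gamma u/2$ with probability $\e^{-\gamma L}=T^{-2}$. So \eqref{mto} gives $\E N_s\ge2T^{-2}\e^{\gamma s}$.

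A particle at height $x$ above the line $cu$ has on average at most $\e^{\gamma v+c(x+1)}$ descendants above height $-1$ after a time $v$. Splitting pairs according to their branching time and using $\E\sum_i\e^{c(X_i(u)-cu)}=\e^{\gamma u}$, we get
\[
\E N_s^2\le\e^{\gamma s+c}+2\e^{2c}\int_0^s\e^{2\gamma(s-u)}\e^{c(L+\gamma u/2)}\e^{\gamma u}\dd u\le T^2\e^{2\gamma s+cL}.
\]
By the Paley--Zygmund inequality, $\P(N_s\ge T^{-2}\e^{\gamma s})\ge T^{-6}\e^{-cL}\ge\e^{-3L}$.

Now let $s_0=8L=\Delta_c/4$. Outside an event of probability $\e^{-4L}+\e^{-8L}$, we have $n(s_0)\ge\e^{4L}$ and no particle goes below $-2s_0$ before time $s_0$. This is enough if $s\le s_0$. If $s>s_0$, then, except with probability $\exp(-\e^L)$, the subtree of one of these particles satisfies $N_{s-s_0}\ge T^{-2}\e^{\gamma(s-s_0)}\ge\e^{\gamma s-\Delta_c}$. The particles counted there stay above $cu-4s_0$.
\end{proof}

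\begin{cor}\label{group}
Let $T$ and $c$ be as above and let $\sigma$ be a stopping time. Let $y\in\R$ and $s\in[0,T]$ be $\cF_\sigma$-measurable. Consider the particles at time $\sigma+s$ whose ancestor at time $\sigma+u$ is above $y+cu-\Delta_c$ for all $u\le s$, and give each of them the mass that its ancestor had at time $\sigma$. On $\{\sigma<\infty\}$, outside an event of probability $2T^{-15}$, these masses add up to at least $\frac12\e^{\gamma_cs-\Delta_c}\nu_\sigma([y,\infty))$.
\end{cor}

\begin{proof}
Condition on $\cF_\sigma$ and apply Markov's inequality to the mass of the particles in $[y,\infty)$ whose subtree does not satisfy the event of Lemma \ref{growth}.
\end{proof}

\subsection{Branching Brownian motion with decay of mass}

We need the following consequences of Theorems 1.8 and 1.11 of \cite{ABP}, numbered as in the arXiv version.

\begin{prop}[\cite{ABP}]\label{abp}
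There are constants $Z,R_*<\infty$ and $\alpha_*\in(0,1/4]$ such that, for large $t$:
\begin{enumerate}
\item $\zeta(t,x)\le Z$ for all $x$, and $\zeta(t,x)\ge\alpha_*$ for $|x|\le t$;
\item $d(t',\alpha_*)\ge D(t,\alpha_*)$ for all $t'\ge t+R_*\log t$.
\end{enumerate}
\end{prop}

An interval of length at most $r$ has $\nu_t$-mass at most $2r\sup_x\zeta(t,x)$. By \eqref{max} and symmetry, $\sup_{t,i}(|X_i(t)|-\sqrt2t)$ is almost surely finite. Hence, for large $T$,
\begin{equation}\label{rough}
\sup_x\zeta(t,x)\le\log T,\qquad\max_i|X_i(t)|\le3T,\qquad\nu_t(\R)\le T^2\qquad\text{for all }t\le2T.
\end{equation}

\subsection{The heat equation with a bounded potential}

In this subsection, $\zeta$ is any measurable function with values in $[0,Z]$, and $u$ is a bounded nonnegative solution of
\begin{equation}\label{lin}
\partial_tu=\tfrac12\partial_x^2u+(1-\zeta)u
\end{equation}
on a time interval containing all the times considered. The Feynman--Kac formula gives
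\begin{equation}\label{fk}
\e^{-Zs}P_su(t,\cdot)\le u(t+s,\cdot)\le\e^sP_su(t,\cdot).
\end{equation}
If $u$ is defined on $[t-1,t]$, then, for a constant $C$ depending only on $Z$ and $\sup u$,
\begin{equation}\label{harnack}
u(t,x+y)\le C\e^{y^2/2}u(t,x)^{1/2}.
\end{equation}
This is a case of the Harnack inequality of \cite{BHR}. It follows from \eqref{fk} and the Cauchy--Schwarz inequality, because $P_1h(x+y)=\E[h(x+B_1)\e^{yB_1-y^2/2}]$. The last tool bounds $u$ ahead of a line beyond which the potential is integrable in time.

\begin{lem}\label{half}
Let $\Gamma(s)=x_0-cs$ with $c>0$, and assume that $\int_0^{s_1}\sup_{y\ge\Gamma(s)}\zeta(t-s,y)\dd s\le b$. Then, for $z\ge1$,
\[
u(t,x_0+z)\le z\e^{b-c(z-1)}u(t,x_0+1)+\e^{\gamma_cs_1-cz}\sup_{y\ge0}\e^{cy}u(t-s_1,\Gamma(s_1)+y).
\]
\end{lem}

\begin{proof}
A Brownian motion started at $x_0+z$ hits $\Gamma$ at a time with density
\[
h_z(s)=z(2\pi s^3)^{-1/2}\e^{-(z+cs)^2/2s}\le z\e^{-c(z-1)}h_1(s).
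\]
Set $H(z)=\int_0^{s_1}\e^su(t-s,\Gamma(s))h_z(s)\dd s$, and stop the Feynman--Kac formula at the minimum of this time and $s_1$. We get $u(t,x_0+1)\ge\e^{-b}H(1)$. We also get that $u(t,x_0+z)-H(z)$ is at most the supremum in the statement multiplied by $\e^{s_1}\E[\e^{-c(z+B_{s_1}+cs_1)}]=\e^{\gamma_cs_1-cz}$.
\end{proof}

\section{Coarse estimates on the front}\label{s:coarse}

We first locate the front at a very low level of mass. Given $T$, we set, for $x\in\N$ and $t\ge0$,
\[
\sigma_x=\inf\{t\ge0:\nu_t([x,\infty))\ge T^{-2}\},\qquad\Phi(t)=\max\{x\in\N:\sigma_x\le t\}.
\]
Then $\sigma_0=0$, and $\nu_{\sigma_x}([x,\infty))\ge T^{-2}$ if $\sigma_x<\infty$. Moreover $\zeta(t,y)\le T^{-2}/2r$ for $y\ge\Phi(t)+2$. So a lineage that stays above $\Phi+2$ during a time at most $T$ keeps at least half of its mass. Each proof below uses Corollary \ref{group} for $O(T)$ stopping times. By the Borel--Cantelli lemma, its conclusion holds for all of them for large $T$.

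\subsection{Speed and tail of the front}

\begin{prop}\label{speed}
Let $\delta=\delta(T)\in[T^{-1/4},1/5]$ be deterministic. For large $T$ and all $0\le s\le t\le T$,
\[
\Phi(t)\ge\Phi(s)+(\sqrt2-2\delta)(t-s)-2\delta^{-3}\log^3T.
\]
\end{prop}

\begin{proof}
As in \cite{AP}, we show that a slow front would let the mass ahead of it grow too much. Let $c=\sqrt2-\delta$, $c'=\sqrt2-2\delta$ and $H=\delta^{-3}\log^3T$, and note that $\gamma_c\ge\delta$. We claim that, whenever $\sigma_x\le T$, there is an integer $k\in[1,2H]$ with $\sigma_{x+k}\le\sigma_x+k/c'$.

If not, $\Phi(\sigma_x+u)\le x+c'u$ for all $u\le H$. Apply Corollary \ref{group} with $\sigma=\sigma_x$, $y=x$ and $s=H$. The lineages considered there are above $\Phi+2$ as soon as $\delta u\ge\Delta_c+2$. Before that, they lose mass at rate at most $\log T$, by \eqref{rough}. Therefore
\[
\nu_{\sigma_x+H}(\R)\ge\tfrac14T^{-2}\exp\big(\delta H-\Delta_c-\delta^{-1}(\Delta_c+2)\log T\big)>T^2,
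\]
because $\delta H=\delta^{-2}\log^3T$ and $\Delta_c\le64\delta^{-1}\log T$. This contradicts \eqref{rough} and proves the claim. We iterate the claim from $x=\Phi(s)$ until the sum of the steps $k$ would exceed $c'(t-s)$, and the result follows.
\end{proof}

\begin{lem}\label{dense}
For large $T$ and every $x\in\N$ with $\sigma_x\le T$, there are $s\in[\sigma_x,\sigma_x+\log^2T]$ and $y\ge x-\log^2T$ such that $\zeta(s,y)>1/4$.
\end{lem}

\begin{proof}
Otherwise, Corollary \ref{group} with $c=1$ shows that the total mass at time $\sigma_x+\log^2T$ is at least $\frac12T^{-2}\exp(\frac14\log^2T-\Delta_1)$. This contradicts \eqref{rough}.
\end{proof}

Given a large $t$, take $T=\lceil t\rceil$ and $x=\Phi(t-2\log^2T)$. By Proposition \ref{speed} with $\delta=T^{-1/4}$, we have $x\ge\sqrt2t-3T^{3/4}\log^3T$. In particular $\sigma_x\to\infty$ as $t\to\infty$. We apply Lemma \ref{dense} and then Proposition \ref{abp}. By symmetry we obtain, for large $t$,
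\begin{equation}\label{bulk}
\zeta(t,y)\ge\alpha_*\qquad\text{for }|y|\le\sqrt2t-t^{3/4}\log^4t.
\end{equation}
We now bound the mass that lies ahead of $\Phi$.

\begin{prop}\label{tail}
Fix $c\in[6/5,\sqrt2)$. For large $T$, $\int\e^{c(y-\Phi(T))}\nu_T(\mathrm dy)\le\exp(\log^5T)$.
\end{prop}

\begin{proof}
We draw a line of slope $c$ ending slightly above $\Phi(T)$ and show that little mass crosses it. For each integer $x\in[cT,4T]$, set $\Gamma(s)=x-c(T-s)$ and
\[
\sigma=\inf\big\{s\le T:\nu_s([\Gamma(s),\infty))\ge\e^{\Delta_c-\gamma_c(T-s)}\big\},\qquad\inf\emptyset=\infty.
\]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function $\psi(z)=\e^{cz}\chi(z)$ satisfies $\frac12\psi''-c\psi'+\psi=\gamma_c\psi+\frac12\e^{cz}\chi''$. By It\^o's formula, the nonnegative process
\[
Y_s=\e^{\gamma_c(T-s)}\int\psi(y-\Gamma(s))\,\nu_s(\mathrm dy)
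\]
has drift at most $C\e^{\Delta_c}$ before $\sigma$. Since $Y_0=0$, we get $\E[Y_T;\sigma=\infty]\le CT\e^{\Delta_c}$. By the inequalities of Markov and Boole, for large $T$ and every such $x$, either $\sigma\le T$ or $Y_T\le T^5\e^{\Delta_c}$.

Now choose $x=\Phi(T)+\lceil2\log^4T\rceil$. Proposition \ref{speed} with $\delta=(\sqrt2-c)/2$ gives $\Gamma(s)\ge\Phi(s)+\log^4T$ for all $s\le T$. In particular $x\ge cT$, and $x\le4T$ by \eqref{rough}. Suppose that $\sigma\le T$, and apply Corollary \ref{group} with $y=\Gamma(\sigma)$ and $s=T-\sigma$. The lineages considered there stay above $\Phi+2$, so $\nu_T([\Phi(T)+2,\infty))\ge1/4$. This contradicts the definition of $\Phi$. Hence $\int\e^{c(y-x)}\nu_T(\mathrm dy)\le T^5\e^{\Delta_c}+\e^cT^2$, which gives the result.
\end{proof}

\subsection{The heaviest particle}

Proposition 1.9 of \cite{ABP} bounds the largest mass by $t^{-1+o(1)}$. We need a smaller bound.

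\begin{prop}\label{mass}
For large $T$, $\max_iM_i(T)\le\exp(-T^{1/9})$.
\end{prop}

\begin{proof}
Let $b=\lceil T^{1/9}\rceil$, and call a particle heavy if its mass is at least $\e^{-b}$. The ancestors of a heavy particle are heavy. By \eqref{rough}, there are at most $T^2\e^b$ heavy particles at any time $t\le T$. We show that such a small population is slowed down, as in B\'erard and Gou\'er\'e \cite{BG}, and so cannot keep up with \eqref{bulk}.

Fix an integer $K$ with $\P(|B_1|\le4)^K\le\e^{-4\sqrt2}$, and let $\ell=Kb^3$. Along a lineage, write $Y(s)=X(s)-\sqrt2s$. A particle alive at an integer time $j$ is \emph{good} if all lineages issued from it satisfy the two following properties:
\begin{enumerate}
\item $Y(s)\le Y(j)+b$ for all $s\ge j$;
\item $Y(j+kb^2)-Y(j)\notin[-3b,b]$ for some integer $k\in[1,Kb]$.
\end{enumerate}
By \eqref{max} and \eqref{mto}, a particle fails to be good with conditional probability at most
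\[
\e^{-\sqrt2b}+\e^{3\sqrt2b}\,\P(|B_1|\le4)^{Kb}\le2\e^{-\sqrt2b}.
\]
Since $T^3\e^{b-\sqrt2b}$ is summable, for large $T$ all heavy particles at integer times $j\le T$ are good.

Consider a lineage that is heavy at time $T$, and an integer $j\le T-\ell$. By (i) and (ii), $Y(j')<Y(j)-3b$ at some integer time $j'\in[j,j+\ell]$. By (i) applied at time $j'$, we get $Y(j+\ell)\le Y(j)-2b$. Thus $Y(t)\le b-2b\lfloor t/\ell\rfloor\le-C^{-1}T^{7/9}$ for $t\in[T/2,T]$. By symmetry, $|X(t)|\le\sqrt2t-C^{-1}T^{7/9}$ on this interval. Since $7/9>3/4$, \eqref{bulk} shows that the final mass is at most $\e^{-\alpha_*T/2}$, a contradiction.
\end{proof}

\section{Convergence to the travelling wave}\label{s:conv}

Set $S=\log^6T$ and $Q_s=\e^sP_s$. Let $u_T$ be the solution on $(T,T+S]$ of the linear equation \eqref{lin}, where $\zeta$ is the random density of the particle system and the initial datum at time $T$ is $\nu_T$. That is,
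\[
u_T(t)=Q_{t-T}\nu_T-\int_T^tQ_{t-s}\big(\zeta(s,\cdot)u_T(s)\big)\dd s.
\]

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We derive the two results from Theorem \ref{liouville} and from two propositions, whose proofs are given in the next subsections. The first one says that $u_T$ describes the mass on the whole window.

\begin{prop}\label{approx}
For large $T$, all $t\in[T+1,T+S]$ and all intervals $I$ of length at most $r$,
\[
\Big|\nu_t(I)-\int_Iu_T(t,x)\dd x\Big|\le T^{-2}.
\]
\end{prop}

It follows that $|\zeta-\phi*u_T|\le1/T$ on this window. By \eqref{fk} and Proposition \ref{abp}, $u_T\le C$ from time $T+2$ on. So \eqref{harnack} holds from time $T+3$ on, with a deterministic constant. The second proposition gives bounds on both sides of the front.

\begin{prop}\label{front}
There are positive constants $\alpha_0,a,K,C_0$ such that $D_0(t)=D(t,\alpha_0)$ has the following properties.
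\begin{enumerate}
\item For each $\lambda\in[1,\sqrt2)$ there is $C_\lambda$ such that, for large $T$, all $t\in[T+S/4,T+S]$ and all $z\in\R$, we have $u_T(t,D_0(t)+z)\le C_\lambda\e^{-\lambda z}$.
\item For large $t$ and all $s\in[0,1]$, $|D_0(t+s)-D_0(t)|\le C_0$.
\item For large $t$, $\zeta(t,x)\ge a$ for all $x\in[-t,D_0(t)-K]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We argue pathwise. Let $t_n\to\infty$ and choose integers $T_n$ such that $t_n$ is within distance $2$ of the middle of the window starting at $T_n$. Write $u_n=u_{T_n}$. For any sequence $x_n$, the functions $u_n(t_n+\cdot\,,x_n+\cdot)$ are bounded and solve the heat equation with a bounded source. They are therefore equicontinuous on compact sets. Since $\zeta-\phi*u_n\to0$ uniformly, every locally uniform limit is an entire solution.

Take $x_n=D_0(t_n)$, and extract a subsequence converging to $U$. By Proposition \ref{front}(ii), $f(t)=\limsup_n(D_0(t_n+t)-D_0(t_n))$ is finite for each $t$. By (i), $U(t,f(t)+z)\le C_\lambda\e^{-\lambda z}$. By (iii), $\phi*U(t,x)\ge a$ for $x<f(t)-K$. With \eqref{harnack}, this shows that $U$ is a critical front. By Theorem \ref{liouville}(ii), $U(t,x)=w(x-\sqrt2t-b)$ for some $b$. We claim that, along this subsequence,
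\begin{equation}\label{unif}
\sup_{s\in[0,R]}\ \sup_{x\ge-1}\big|u_n(t_n+s,x)-w(x-D_0(t_n)-b-\sqrt2s)\big|\longrightarrow0 .
\end{equation}
It suffices to consider points $s_n\in[0,R]$ and $x_n\ge-1$ such that $x_n-D_0(t_n)$ has a limit in $[-\infty,+\infty]$. A finite limit is covered by the locally uniform convergence. If the limit is $+\infty$, both terms tend to $0$, by (i) and (ii). If it is $-\infty$, then by (ii) and (iii) every limit $\widetilde U$ of $u_n(t_n+\cdot\,,x_n+\cdot)$ satisfies $\phi*\widetilde U\ge a$ on $\R^2$. Then $\inf\widetilde U>0$ by \eqref{harnack}, and $\widetilde U=1$ by Theorem \ref{liouville}(i). So both terms tend to $1$, and \eqref{unif} is proved.

The function $\phi*w$ is strictly decreasing. Indeed, if its derivative vanished at $x$, then $w$ would be a positive constant on $[x-r,x+r]$. The wave equation would give $\phi*w=1$ there, so $w=1$ on $[x-2r,x+2r]$, and by induction everywhere. Hence \eqref{unif} and Proposition \ref{approx} give $D(t_n,\frac12)-D_0(t_n)\to b$, and then the convergence of the theorem along the subsequence. Since the sequence $t_n$ was arbitrary, the proof is complete.
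\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $x_\alpha$ be the solution of $\phi*w(x_\alpha)=\alpha$. By Theorem \ref{main}, both $d(t+s,\alpha)$ and $D(t+s,\alpha)$ are equal to $D(t,\frac12)+\sqrt2s+x_\alpha+o(1)$, uniformly in $s\in[0,1]$. So $d(t,\alpha)-D(t,\alpha)\to0$. Moreover, given $\eta\in(0,1)$, for large $t$ we have $d(t+s,\alpha)\ge d(t,\alpha)+\sqrt2s-\eta$ for $s\in[0,1]$. Iterating gives $\inf_{s\ge0}d(t+s,\alpha)\ge d(t,\alpha)-\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}

We show that the noise is of the order of a power of $\eta=\exp(-T^{1/9})$, and that it is amplified by at most $\e^{CS}$. For a signed measure $\rho$, let $\|\rho\|$ be the supremum of $|\rho(I)|$ over intervals of length at most $r$. Write $\zeta_s=\zeta(s,\cdot)$ and
\[
A_t=Q_{t-T}\nu_T-\int_T^tQ_{t-s}(\zeta_s\nu_s)\dd s,\qquad N_t=\nu_t-A_t.
\]
With hats denoting Fourier transforms, for each $k\in\R$,
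\[
\cM_t(k)=\hat\nu_t(k)-\hat\nu_T(k)-\int_T^t\big[(1-k^2/2)\hat\nu_s(k)-\widehat{\zeta_s\nu_s}(k)\big]\dd s
\]
is a martingale with bracket $(1+k^2)\int_T^t\sum_iM_i(s)^2\dd s$. On the event $\{\max_iM_i(T)\le\eta,\ \nu_T(\R)\le T^2\}$, we have $\E[\sum_iM_i(s)^2\mid\cF_T]\le\eta T^2\e^S$ for $s\le T+S$. This event occurs for large $T$, by Proposition \ref{mass} and \eqref{rough}. The inequalities of Doob and Markov and the Borel--Cantelli lemma then give, for large $T$,
\[
\int\sup_{T\le t\le T+S}|\cM_t(k)|^2\,\frac{\mathrm dk}{(1+k^2)^2}\le\eta^{1/2}.
\]
We have $\hat N_t(k)=\int_T^t\e^{(1-k^2/2)(t-s)}\dd\cM_s(k)$, so an integration by parts gives $|\hat N_t(k)|\le2\e^S\sup_s|\cM_s(k)|$. Hence $|N_t(h)|\le C\e^S\eta^{1/4}\|h\|_{H^2}$ for every smooth compactly supported $h$.

By Proposition \ref{abp}, $\|\nu_s\|\le C$ and $\zeta_s\le Z$, so $A_t$ has a density bounded in absolute value by $C\e^{2S}(t-T)^{-1/2}$. Given $I$, take smooth functions $h_-\le\mathbf1_I\le h_+$ with $\int(h_+-h_-)\le C\eta^{1/12}$ and $\|h_\pm\|_{H^2}\le C\eta^{-1/6}$. Since $\nu_t$ is a positive measure, $N_t(I)\le N_t(h_+)+A_t(h_+-\mathbf1_I)$, and there is a similar lower bound with $h_-$. Thus
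\begin{equation}\label{noise}
\|N_t\|\le C\e^{2S}\eta^{1/12}(t-T)^{-1/2}.
\end{equation}

The difference $\rho_t=\nu_t-u_T(t,x)\dd x$ satisfies $\rho_t=N_t-\int_T^tQ_{t-s}(\zeta_s\rho_s)\dd s$. The function $h=P_{t-s}\mathbf1_I$ is unimodal, with $0\le h\le1$ and $\int h\le r$. Its superlevel sets are intervals, so $|\int_Jh\dd\rho_s|\le\|\rho_s\|\sup_Jh$ for each interval $J$ of length $r$. Writing $\zeta_s$ as a sum over particles of indicators of such intervals, we get
\[
\Big|\int h\zeta_s\dd\rho_s\Big|\le\frac{\|\rho_s\|}r\sum_iM_i(s)\sup_{|x-X_i(s)|<r}h(x)\le C\|\rho_s\|\sum_{j\in\mathbb Z}\sup_{[jr,(j+1)r]}h\le C\|\rho_s\|.
\]
Hence $\|\rho_t\|\le\|N_t\|+C\int_T^t\e^{t-s}\|\rho_s\|\dd s$. By \eqref{noise} and Gronwall's lemma, $\|\rho_t\|\le\e^{CS}\eta^{1/12}\le T^{-2}$ for $t\in[T+1,T+S]$. \qed

\subsection{Proof of Proposition \ref{front}}

We write $u=u_T$. The main tool is the sine functional of a moving strip, used for the BBM in \cite{BBS,Pain}. It must grow as long as it is small, which is also the mechanism behind the spreading result of \cite{HR}. Given $c\in[0,\sqrt2)$, choose $L\ge4$ with $\pi^2/2L^2\le\gamma_c/4$, and set
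\[
m(t,x)=\int_0^L\e^{cz}\sin(\pi z/L)\,u(t,x+z)\dd z.
\]

\begin{lem}\label{strip}
There is $\varepsilon=\varepsilon(c)>0$ such that, for large $T$, all $x$ and all $T+3\le t\le t+s\le T+S$,
\[
m(t+s,x+cs)\ge\min\big(\varepsilon,\e^{\gamma_cs/2}m(t,x)\big).
\]
\end{lem}

\begin{proof}
The weight $\psi(z)=\e^{cz}\sin(\pi z/L)$ satisfies $\frac12\psi''-c\psi'+\psi=(\gamma_c-\pi^2/2L^2)\psi$ on $(0,L)$. The boundary terms in the integration by parts are nonnegative. So the derivative of $s\mapsto m(t+s,x+cs)$ is at least $(\frac34\gamma_c-\sup\zeta)m$, where the supremum is over the current strip. If $m\le\varepsilon$, then $u\le C\varepsilon$ at some point of the strip. By \eqref{harnack}, $\sup\zeta\le C\sqrt\varepsilon+1/T$, which is at most $\gamma_c/4$ for $\varepsilon$ small enough.
\end{proof}

Read forward in time, this lemma shows that a positive density spreads.

\begin{lem}\label{spread}
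For $c\in[0,\sqrt2)$, there is $a_c>0$ with the following property. For all $\alpha,A>0$ there is $\tau$ such that, for large $s$, if $\zeta(s,x)\ge\alpha$ and $|y-x|\le A$, then $\zeta(t,y+c(t-s))>a_c$ for all $t\ge s+\tau$.
\end{lem}

\begin{proof}
Use a window in which $s$ is close to the middle. By \eqref{harnack}, $m(s,y)$ is bounded below by a positive constant depending on $c$, $\alpha$ and $A$. For $\tau$ large enough, Lemma \ref{strip} gives $m(t,y+c(t-s))\ge\varepsilon$ when $t-s\in[\tau,2\tau]$. By \eqref{harnack} again, $\zeta(t,y+c(t-s))>a_c$ for such $t$, where $a_c$ does not depend on $\alpha$ or $A$. We increase $\tau$ so that it also suits $\alpha=a_c$, and we iterate.
\end{proof}

Read backward in time, Lemma \ref{strip} provides the assumption of Lemma \ref{half}.

\begin{lem}\label{sharp}
For $\lambda\in[1,\sqrt2)$, there are $\alpha=\alpha(\lambda)>0$ and $C$ such that, for large $T$, all $t\in[T+S/4,T+S]$ and all $z\in\R$, we have $u(t,D(t,\alpha)+z)\le C\e^{-\lambda z}$.
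\end{lem}

\begin{proof}
Fix $c\in(\max(\lambda,6/5),\sqrt2)$. Since $\gamma_c<\sqrt2(\sqrt2-c)$, we can fix $c'\in(c,\sqrt2)$ with $c'(c'-c)>\gamma_c$. Write $D=D(t,\alpha)$. For $x\ge D$ we have $m(t,x)\le C(\alpha+1/T)$. We choose $\alpha\le a_{c'}$ so small that this is less than $\varepsilon(c)$. Let $s_1=t-T-3$. By Lemma \ref{strip}, $m(t-s,x-cs)\le\varepsilon\e^{-\gamma_cs/2}$ for $x\ge D$ and $s\le s_1$. Looking at the middle of the strips, we deduce that
\[
\zeta(t-s,y)\le C\e^{-\gamma_cs/2}+1/T\qquad\text{for }s\le s_1\text{ and }y\ge\Gamma(s):=D+L-cs.
\]
So Lemma \ref{half} applies with $b=C$. For $z\ge1$, its first term is at most $Cz\e^{-cz}$.

For the second term, Proposition \ref{tail} with exponent $c'$ and the bound $u(T+3)\le Q_3\nu_T$ give
\[
u(T+3,y)\le C\exp\big(\log^5T-c'(y-\Phi(T))\big).
\]
Apply Lemma \ref{dense} to $x=\Phi(T)$, for which $\sigma_x\le T$ and $\sigma_x\to\infty$ as $T\to\infty$. Then apply Lemma \ref{spread} with speed $c'$. We get $D\ge\Phi(T)+c'(t-T)-3\log^2T$, and so $\Gamma(s_1)-\Phi(T)\ge(c'-c)s_1-3\log^2T$. The second term is therefore at most
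\[
\e^{-cz}\exp\big(2\log^5T-(c'(c'-c)-\gamma_c)s_1\big)\le\e^{-cz},
\]
because $s_1\ge\frac15\log^6T$. This proves the bound to the right of $D+L+1$. To the left of this point it follows from $u\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{front}]
Let $\alpha_0=\alpha(1)$. By Lemma \ref{sharp} and \eqref{fk}, $\zeta(t+s,D_0(t)+z)\le C\e^{-z}+o(1)$, uniformly in $z\in\R$ and $s\in[0,1]$. So for each $\alpha>0$ there is a constant $C_\alpha'$ such that $D(t+s,\alpha)\le D_0(t)+C_\alpha'$ for large $t$ and $s\in[0,1]$. With $s=0$ and Lemma \ref{sharp}, this gives (i). With $\alpha=\alpha_0$, it gives the upper bound in (ii). Next, \eqref{harnack} and \eqref{fk} show that $u(t+s,D_0(t))\ge C^{-1}$ for $s\in[0,1]$. By (i) at time $t+s$, we get $D_0(t+s)\ge D_0(t)-C$, which completes (ii).

In (iii), the case $|x|\le t$ is given by Proposition \ref{abp}. Let $\tau$ be given by Lemma \ref{spread} for $c=0$, $\alpha=\alpha_0$ and $A=C_0+1$, and set $K=C_0\tau$. Take $x\in[t,D_0(t)-K]$, and let $k\ge0$ be the first integer with $D_0(t-k)\le x$. Since $D_0(s)\le2s$ for large $s$, we have $k\le t/2+1$. By (ii), $k\ge\tau$ and $D_0(t-k)\ge x-C_0$. Hence $\zeta(t-k,\cdot)$ exceeds $\alpha_0$ at some point within distance $C_0+1$ of $x$. Lemma \ref{spread} gives $\zeta(t,x)>a_0$, and (iii) holds with $a=\min(a_0,\alpha_*)$.
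\end{proof}

\section{Entire solutions of the non-local equation}\label{s:entire}

This section is deterministic, and constants may depend on the solution under study. By parabolic regularity, entire solutions are smooth with bounded derivatives. By \eqref{fk}, they are positive unless they vanish identically. We will use the moving frame $y=x-\sqrt2t$, in which we keep the notation $U$ and set
\begin{equation}\label{V}
V(t,y)=\e^{\sqrt2y}U,\qquad\text{so that}\qquad\partial_tV=\tfrac12\partial_y^2V-(\phi*U)V.
\end{equation}
For two entire solutions $U_1,U_2$, let $\bar U=(U_1+U_2)/2$ and $F=V_1-V_2$. Then $\partial_tF=\frac12\partial_y^2F-\cB F$, where
\[
\cB F(y)=(\phi*\bar U)(y)F(y)+\bar U(y)\int\phi(s)\e^{\sqrt2s}F(y-s)\dd s.
\]

\subsection{Proof of Theorem \ref{liouville}}

We rely on three propositions, which are proved in the next subsections. The first two give a contraction property that needs no smallness of $U_1-U_2$.

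\begin{prop}\label{sup}
Every entire solution is bounded by $4.62$.
\end{prop}

\begin{prop}\label{coer}
If $0\le\bar U\le4.62$, then, for all $G\in H^1(\R)$,
\[
\frac12\int(G')^2+\int G\,\cB G\ge\frac1{200}\int\big((G')^2+\bar UG^2\big).
\]
\end{prop}

The third one improves the bounds \eqref{crit}. We write $g(t)=f(t)-\sqrt2t$ and $y_+=\max(y,0)$.

\begin{prop}\label{poly}
For a critical front, there is $C$ such that, for all $t,t',y\in\R$,
\[
|g(t)-g(t')|\le C\log(2+|t-t'|)\qquad\text{and}\qquad V(t,g(t)+y)\le C(1+y_+)^{5/4}\e^{\sqrt2g(t)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{liouville}(i)]
We use the entropy $\mathcal H=U-1-\log U$, as Pouchol \cite{Pou} does in bounded domains, and we work in the fixed frame. With $v=U-1$, the bound $U\le5$ gives
\[
\partial_t\mathcal H-\tfrac12\partial_x^2\mathcal H=-\frac{(\partial_xv)^2}{2U^2}-v\,\phi*v\le-\frac{(\partial_xv)^2}{50}-v\,\phi*v.
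\]
We have $\hat\phi(k)=\sin(\xi)/\xi$ with $\xi=r|k|$. This is positive for $\xi<\pi$. For $\xi\ge\pi$, it is at least $-(\xi-\pi)/\xi\ge-4\xi^2/27\pi^2\ge-k^2/60$. So $k^2/50+\hat\phi(k)\ge\epsilon_0(1+k^2)$ for some $\epsilon_0>0$.

Let $\chi(x)=1/\cosh(\epsilon x)$. Since $\inf U>0$, we have $\mathcal H\le Cv^2$. Integrate the inequality against $\chi^2$. Moving $\chi$ through the derivative and the convolution creates errors of at most $C\epsilon\|\chi v\|_{H^1}^2$. For $\epsilon$ small enough, Plancherel's theorem gives
\[
\frac{\mathrm d}{\mathrm dt}\int\chi^2\mathcal H\le-(\epsilon_0-C\epsilon)\|\chi v\|_{H^1}^2\le-C^{-1}\int\chi^2\mathcal H.
\]
The nonnegative function $t\mapsto\int\chi^2\mathcal H$ is bounded on $\R$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}(ii)]
We localize the contraction, use it to show that $V$ does not depend on time, and use it again to identify the wave. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,R]$ and to $0$ on $[2R,\infty)$, with $|\chi'|\le2/R$. Set $G=\chi F$. The commutator of $\chi$ and $\cB$ is supported in $J=[R-2,2R+2]$ and involves only the values of $F$ and $\bar U$ on $J$. So Propositions \ref{sup} and \ref{coer} give
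\begin{equation}\label{energy}
\frac12\frac{\mathrm d}{\mathrm dt}\int G^2\le-\frac1{200}\int\big((\partial_yG)^2+\bar UG^2\big)+\frac2R\sup_{[R,2R]}F^2+CR\sup_J\bar U\,\sup_JF^2 .
\end{equation}

\emph{Step 1: the front is a travelling wave.} Fix $h\in(0,1]$ and take $F(t,y)=V(t+h,y)-V(t,y)$, which corresponds to $U$ and one of its translates. We show that $F(0,\cdot)=0$. This is enough, because the origin of time is arbitrary. Let $R$ be large and $H=R^2\log^2R$. By Proposition \ref{poly} and \eqref{crit}, for $|t|\le3H$ we have:
\begin{itemize}
\item $|g(t)|\le C\log R$, and $V(t,y)\le R^C$ for $y\le5R$;
\item $U\ge C^{-1}$ for $y\le-R$;
\item $U\le\e^{-R/10}$ and $\phi*U\le\e^{-R/10}$ for $y\ge R/8$.
\end{itemize}
Set $t_1=2R^2$. We have $V(t_1,R)\le P_{t_1}V(0,\cdot)(R)\le CR^{5/4}$. For $s\in[R^2,3H]$ and $y\in[R/4,4R]$, the Dirichlet heat kernel of $(R/8,\infty)$ between $R$ and $y$ at time $s$ is at least $C^{-1}R^2s^{-3/2}\ge(CR\log^3R)^{-1}$. The potential in \eqref{V} is negligible on this half-line, so the Feynman--Kac formula gives
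\begin{equation}\label{avg}
\frac1R\int_{R/4}^{4R}V(t,y)\dd y\le CR^{5/4}\log^3R\qquad\text{for }t\in[-2H,R^2].
\end{equation}
Let $t\in[-H,0]$. In the box $[t-R^2,t+1]\times[R/4,4R]$, the function $V$ differs by at most $\e^{-R/20}$ from the solution of the heat equation with the same values on the parabolic boundary. By interior estimates, on $[t,t+1]\times[R,2R]$ the time derivative of this solution is at most $CR^{-2}$ times its average over the box. With \eqref{avg}, we obtain
\[
|F|\le CR^{-3/4}\log^3R\qquad\text{on }[-H,0]\times[R,2R].
\]
Since $G(t,2R)=0$ and $\bar U\ge C^{-1}$ for $y\le-R$, we have $\int G^2\le CR^2\int((\partial_yG)^2+\bar UG^2)$. So, on $[-H,0]$, \eqref{energy} becomes
\[
\frac{\mathrm d}{\mathrm dt}\int G^2\le-\frac1{CR^2}\int G^2+CR^{-5/2}\log^6R.
\]
As $V\le5\e^{\sqrt2y}$, we have $\int G(-H,\cdot)^2\le R^C$. Therefore
\[
\int_{-\infty}^RF(0,y)^2\dd y\le R^C\e^{-\log^2R/C}+CR^{-1/2}\log^6R\underset{R\to\infty}{\longrightarrow}0 .
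\]

\emph{Step 2: uniqueness of the wave.} Let $W(x-\sqrt2t)$ be a positive entire solution with $W(+\infty)=0$. Then $V=\e^{\sqrt2y}W$ satisfies $V''=2(\phi*W)V>0$ and $V(-\infty)=0$, so $V'>0$. The ratio $q=V'/V$ solves $q'=2\phi*W-q^2$, so it tends to $0$ at $+\infty$. Hence $V=\e^{o(y)}$, and $W$ and $V''$ decay exponentially. It follows that $V(y)=Ay+O(1)$ as $y\to+\infty$, with $A>0$. Translating $W$ by $b$ multiplies $A$ by $\e^{\sqrt2b}$.

We apply this to $w$ and to the wave found in Step 1, after a translation making their constants $A$ equal. The corresponding $F$ is bounded and independent of time. Letting $R\to\infty$ in \eqref{energy} gives $\int\bar UF^2=0$, so the two waves coincide.
\end{proof}

\subsection{Proof of Propositions \ref{sup} and \ref{coer}}

\begin{proof}[Proof of Proposition \ref{sup}]
We show that $\Psi=P_{1/4}U$ is a subsolution of a local logistic equation. Fix $(t,x)$ in the fixed frame, and let $p$ be the Gaussian density with mean $x$ and variance $1/4$. We have $\int\sup_{[y,y+r]}p\dd y=1+r\sqrt{2/\pi}$. So there is a partition of $\R$ into intervals $I_j$ of length $r$ such that $r\sum_j\sup_{I_j}p\le1+\sqrt{2/\pi}$. On $I_j$ we have $\phi*U\ge\frac1{2r}\int_{I_j}U$. By the Cauchy--Schwarz inequality,
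\[
P_{1/4}(U\,\phi*U)(t,x)\ge\frac1{2r}\sum_j\frac{\big(\int_{I_j}pU\big)^2}{\sup_{I_j}p}\ge\frac{\Psi(t,x)^2}A,\qquad\text{where }A=2\big(1+\sqrt{2/\pi}\big).
\]
Thus $\partial_t\Psi\le\frac12\partial_x^2\Psi+\Psi-\Psi^2/A$ on $\R^2$. Since $\Psi$ is bounded, comparison with the logistic ODE started in the distant past gives $\Psi\le A$. By \eqref{fk}, $U\le\e^{1/4}A<4.62$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coer}]
The point is that the first term of $\cB$ compensates for the lack of symmetry of the second one. Let $\langle\cdot\rangle$ denote the average over $s$ with density $\phi$, and let $E=\e^{\sqrt2s}$. Since $\phi$ is even,
\[
\int G\,\cB G=\int\bar U(y)\,\big\langle G(y-s)^2+E\,G(y)G(y-s)\big\rangle\dd y .
\]
Fix $y$, and write $G_0=G(y)$ and $\delta=G(y-s)-G_0$. For $\kappa>0$, we have $(1+\kappa)\delta^2+(2+E)G_0\delta\ge-(2+E)^2G_0^2/(4+4\kappa)$. So the average above is equal to
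\[
\big\langle(1+E)G_0^2+(2+E)G_0\delta+\delta^2\big\rangle\ \ge\ \frac{4\kappa(1+\langle E\rangle)-\langle E^2\rangle}{4+4\kappa}\,G_0^2-\kappa\langle\delta^2\rangle .
\]
Take $\kappa=0.32$. For $r\le1$, we have $\langle E\rangle=\sinh(\sqrt2r)/(\sqrt2r)\le1.369$ and $\langle E^2\rangle=\langle E\rangle\cosh(\sqrt2r)\le2.179\langle E\rangle$. The coefficient of $G_0^2$ is thus at least $(1.28-0.899\times1.369)/5.28>1/200$. Finally,
\[
\kappa\int\bar U\langle\delta^2\rangle\dd y\le0.32\times4.62\times\frac{r^2}3\int(G')^2\le0.493\int(G')^2,
\]
and $0.5-0.493>1/200$.
\end{proof}

\subsection{Proof of Proposition \ref{poly}}

We first bound the past positions of the front, then apply Lemma \ref{half} with speeds tending to $\sqrt2$. By \eqref{crit} with $\lambda=1$,
\begin{equation}\label{basic}
V(t,y)\ge C^{-1}\e^{\sqrt2y}\ \text{ for }y\le g(t),\qquad U+\phi*U\le C\e^{-(y-g(t))}\ \text{ for all }y .
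\end{equation}
Let $s\ge0$. By \eqref{fk} in the fixed frame, $U(t+s,f(t)+z)\le C\e^{3s/2-z}$ and $U(t+s,f(t))\ge C^{-1}\e^{-5s}$. Comparing with \eqref{crit} at time $t+s$, we get
\begin{equation}\label{lip}
|g(t+s)-g(t)|\le C(1+s).
\end{equation}

\emph{Step 1: the past of the front.} We claim that
\begin{equation}\label{past}
g(t-s)\le g(t)+C\log(2+s)\qquad\text{for all }t\in\R\text{ and }s\ge0 .
\end{equation}
By \eqref{lip} we may assume $s\ge3$. Let $\ell=\log s$, and pick $t'\in[t-s,t]$ with $g(t')\ge\sup_{[t-s,t]}g-1$. It suffices to show that $g(t')\le g(t)+C\ell$. If $t-t'\le\ell+1$, this follows from \eqref{lip}. Otherwise, set $y_0=g(t')+\ell$. For $y\in[y_0+1,y_0+2]$,
\[
V(t'+\ell,y)\ge\e^{-5\ell}P_\ell V(t',\cdot)(y)\ge\e^{\sqrt2g(t')-C\ell}.
\]
On $[t',t]\times[y_0,\infty)$ we have $\phi*U\le C/s$. A Brownian motion started at $y_0+1$ stays above $y_0$ during the time $t-t'-\ell\in[1,s]$ and ends in $[y_0+1,y_0+2]$ with probability at least $C^{-1}s^{-3/2}$. By the Feynman--Kac formula, $V(t,y_0+1)\ge\e^{\sqrt2g(t')-C\ell}$. On the other hand, \eqref{basic} gives $V(t,y_0+1)\le\e^{\sqrt2g(t')+C\ell-(g(t')-g(t))}$. This proves \eqref{past}.

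\emph{Step 2: the tail.} We work in the fixed frame. Let $y$ be large, and set $\delta=1/y$, $c=\sqrt2-\delta$, $\ell=C_1\log y$ and $\Gamma(s)=f(t)+\ell-cs$. By \eqref{past}, $\Gamma(s)-f(t-s)\ge\ell+\delta s-C\log(2+s)$. So, for $C_1$ large enough and independent of $t$ and $y$,
\[
\int_0^\infty\sup_{x\ge\Gamma(s)}\phi*U(t-s,x)\dd s\le C\e^{-\ell}\int_0^\infty(2+s)^C\e^{-\delta s}\dd s\le1 .
\]
We apply Lemma \ref{half} with $z=y-\ell$ and let $s_1\to\infty$. We have $\gamma_c=\delta(\sqrt2+c)/2$. Using \eqref{crit} with an exponent in $((\sqrt2+c)/2,\sqrt2)$, we see that the second term of the lemma tends to $0$. For the first term, we use \eqref{crit} with a fixed $\lambda$ such that $(\sqrt2-\lambda)C_1\le1/4$. We obtain
\[
U(t,f(t)+y)\le Cy\,\e^{-c(y-\ell)}\e^{-\lambda\ell}\le Cy^{5/4}\e^{-\sqrt2y}.
\]
As $U$ is bounded, the bound on $V$ in the proposition follows for all $y$.

\emph{Step 3: the future of the front.} Let $s\ge0$ and $\theta=g(t+s)-g(t)$. By \eqref{basic} and Step 2,
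\[
C^{-1}\e^{\sqrt2g(t+s)}\le V(t+s,g(t+s))\le P_sV(t,\cdot)(g(t+s))\le C(1+\theta_++\sqrt s)^{5/4}\e^{\sqrt2g(t)}.
\]
Hence $\theta\le C\log(2+s)$. Together with \eqref{past}, this completes the proof. \qed

\end{document}
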